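\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\s{\sigma}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\bG}{\mathbf G}
\newcommand{\BS}{\mathbb S}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CO}{\mathcal O}
\newcommand{\bI}{\breve{\mathcal I}}
\newcommand{\bK}{\breve{\mathcal K}}
\newcommand{\tW}{\tilde W}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the dimension formula for $X(\mu,b)$]
{A short case-free proof of the dimension formula for $X(\mu,b)$}
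\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Affine Deligne-Lusztig varieties, reflection length}
\subjclass[2010]{20G25, 11G25, 20F55}

\begin{abstract}
He and Yu computed the dimension of the union $X(\mu,b)$ of affine
Deligne-Lusztig varieties for quasi-split groups and superregular $\mu$.
We give a short proof of their theorem. It uses no quantum Bruhat graph,
no cordial elements and no type-by-type calculation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $\bG$ be a quasi-split connected reductive group over a
nonarchimedean local field $F$. An element $w$ of the Iwahori-Weyl group
and an element $b\in\bG(\breve F)$ determine an affine Deligne-Lusztig
variety $X_w(b)$ in the affine flag variety. To model the Newton strata of
Shimura varieties at Iwahori level, Rapoport \cite{Ra} considered the union
over the admissible set of a coweight $\mu$,
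\[
X(\mu,b)=\bigsqcup_{w\in\Adm(\mu)}X_w(b).
\]
He and Yu \cite{HY} found that, for large $\mu$, its dimension exceeds that
of the corresponding variety in the affine Grassmannian by a constant. The
constant depends only on the finite Weyl group $W_0$ and the Frobenius
$\s$, and it involves a reflection length. Our purpose is to obtain this
constant directly.

\subsection{Previous results}
The proof in \cite{HY} has three parts.
\begin{itemize}
\item The covering relations among very regular elements of the
Iwahori-Weyl group give a description of part of $\Adm(\mu)$ by paths in
the quantum Bruhat graph. This expresses the largest virtual dimension on
$\Adm(\mu)$ through a distance in that graph.
\item The distance is computed by exhibiting a long element $x\in W_0$ with
$x\le\s(x)w_0$. This is done type by type, by induction on the rank, with
tables of explicit words for the exceptional groups and separate arguments
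for the twisted types.
\item The lower bound comes from He's theorem \cite{He21} on individual
varieties $X_w(b)$, which rests on the theory of cordial elements of
Mili\'cevi\'c and Viehmann \cite{MV}.
\end{itemize}
For split groups, Sadhukhan \cite[Theorem C]{Sa1} extended the formula to
all regular $\mu$. His argument uses the additivity of admissible sets to
build on the superregular results of \cite{HY}, and it keeps their
calculation in $W_0$. He treats parahoric level in \cite{Sa2}.

\subsection{Main result}
The notation is explained in \S\ref{sec:pre}.

\begin{theorem}\label{main}
Let $\bG$ be quasi-split, and let $\CO$ be the $\s$-conjugacy class of
$w_0$ in $W_0$. Assume that $\<\mu,\alpha\>\ge3$ for every simple root
$\alpha$, that $\kappa(b)=\kappa(\mu)$, and that
$\mu^\diamond\ge\nu_b+2\rho^\vee$. Then
\[
\dim X(\mu,b)=d_{\Adm(\mu)}(b)
=\<\mu-\nu_b,\rho\>-\frac12\df_{\bG}(b)+\frac{\ell(w_0)-\ell_R(\CO)}{2}.
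\]
\end{theorem}

A superregular coweight in the sense of \cite{HY} satisfies
$\<\mu,\alpha\>\ge6$ for all simple roots $\alpha$. So Theorem \ref{main}
contains the whole of \cite[Theorem 6.1]{HY}.

\subsection{Strategy}
Each of the three parts above is replaced by a short argument.

For the upper bound (\S\ref{sec:upper}), no description of $\Adm(\mu)$ is
needed. If $w$ lies $k$ steps below a translation in the Bruhat order, then
its image in $W_0$ is a product of $k$ reflections, and this already gives
the sharp bound. He and Yu count reflections in this way inside $W_0$
\cite[\S5.2]{HY}. Here the count is made in the Iwahori-Weyl group.

The element $x$ (\S\ref{sec:cox}) is read off from the classical
expression of $w_0$ as an alternating product of two involutions. We cut
this expression near its middle and adjust the two ends. The construction
is the same for all types, twisted or not.

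For the lower bound (\S\ref{sec:lower}) we use the same element
$xt^\mu w_0\s(x)^{-1}$ as \cite{HY}. We show that one explicit
$\s$-conjugation, which lowers the length at every step, carries it to
$w_0t^{\mu-2\rho^\vee}$. This reduces the bound to the affine Grassmannian.
The idea of splitting off a translation by $\rho^\vee$ comes from
\cite{GH,He14,He21}.

We quote three standard results on affine Deligne-Lusztig varieties, stated
in \S\ref{sec:known}. All three are older than \cite{HY} and already
underlie its proof. None of them involves admissible sets or reflection
lengths. No result of \cite{HY}, \cite{He21} or \cite{Sa1} is used.

\section{Preliminary}\label{sec:pre}

\subsection{Notations}
We work in the setting of \cite{HY}. Let $\breve F$ be the completed
maximal unramified extension of $F$, with Frobenius $\s$, and put
$\breve G=\bG(\breve F)$. Take a maximal $\breve F$-split torus defined
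over $F$ and containing a maximal $F$-split torus, and let $T$ be its
centralizer. In its apartment choose a $\s$-stable alcove, with Iwahori
subgroup $\bI$, and a $\s$-stable special vertex of this alcove. The
Iwahori-Weyl group is then
\[
\tW=\Lambda\rtimes W_0=W_a\rtimes\Omega,\qquad \Lambda=X_*(T)_{\Gamma_0}.
\]
Here $\Gamma_0$ is the inertia group, $W_a=Q^\vee\rtimes W_0$ is the affine
Weyl group, and $\Omega$ is the group of elements of length zero. Both
decompositions are $\s$-stable. The sets of simple reflections of $W_0$ and
$W_a$ are $\BS\subset\tilde\BS$, and $w_0$ is the longest element of $W_0$.
A lift of $w\in\tW$ to $\breve G$ is written $\dot w$.

Roots are those of the reduced root system attached to $W_a$. Its coroot
lattice is $Q^\vee$ and its coweight lattice is $P^\vee$. The half sums of
the positive roots and of the positive coroots are $\rho$ and $\rho^\vee$.
For dominant $\lambda$ and $u\in W_0$ we have
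$\ell(t^{u(\lambda)})=\<\lambda,2\rho\>$. If $\lambda$ is also regular,
then
\begin{equation}\label{eq:length}
\ell(ut^\lambda v)=\ell(u)+\<\lambda,2\rho\>-\ell(v)
\qquad\text{for all }u,v\in W_0.
\end{equation}
Of the Bruhat order we need the subword property and the chain property
\cite[Theorems 2.2.2 and 2.2.6]{BB}.

The reflection length $\ell_R(u)$ of $u\in W_0$ is the least number of
reflections with product $u$. It is subadditive, invariant under
conjugation, and at most $\ell(u)$. We put
\[
\CO=\{uw_0\s(u)^{-1};u\in W_0\},\qquad
\ell_R(\CO)=\min_{z\in\CO}\ell_R(z).
\]

\subsection{Affine Deligne-Lusztig varieties}
For $b\in\breve G$, let $\kappa(b)$ be its Kottwitz invariant and $\nu_b$
its dominant Newton point. Its defect is
$\df_{\bG}(b)=\rank_F\bG-\rank_F\mathbf J_b$, where $\mathbf J_b$ is the
$\s$-centralizer of $b$. For dominant $\lambda\in\Lambda$, let
$\lambda^\diamond$ be the average of its $\s$-orbit, and put
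$\kappa(\lambda)=\kappa(\dot t^\lambda)$ and
\[
D_\lambda(b)=\<\lambda-\nu_b,\rho\>-\tfrac12\df_{\bG}(b).
\]
A conjugacy class of cocharacters enters only through the image in
$\Lambda$ of its dominant member. We call this image $\mu$; it is
$\underline\mu$ in \cite{HY}. Then
\begin{gather*}
\Adm(\mu)=\{w\in\tW;\ w\le t^{u(\mu)}\text{ for some }u\in W_0\},\\
X_w(b)=\{g\bI\in\breve G/\bI;\ g^{-1}b\s(g)\in\bI\dot w\bI\}.
\end{gather*}
In mixed characteristic, varieties are understood as perfect schemes.

Write $w\in\tW$ as $xt^\lambda y$, with $x,y\in W_0$, $\lambda$ dominant
and $t^\lambda y$ shortest in $W_0w$. Put $\eta_\s(w)=\s^{-1}(y)x$. The
virtual dimension of \cite{He14} is
\[
d_w(b)=\tfrac12\bigl(\ell(w)+\ell(\eta_\s(w))-\df_{\bG}(b)\bigr)
-\<\nu_b,\rho\>,
\]
and $d_{\Adm(\mu)}(b)$ is its maximum over $w\in\Adm(\mu)$.

\subsection{Three known results}\label{sec:known}
The first is the dimension formula in the affine Grassmannian. For
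unramified groups it is due to \cite{GHKR,Vi,Ga,Ha,Zhu}. For quasi-split
groups see \cite[Theorem 7.1]{He14} and \cite[Theorem 2.29]{He16}.

\begin{theorem}\label{grass}
Let $\bK$ be the parahoric subgroup of any $\s$-stable special vertex of
the base alcove. Let $\lambda\in\Lambda$ be dominant, with
$\kappa(b)=\kappa(\lambda)$ and $\nu_b\le\lambda^\diamond$. Then
\[
X_\lambda^{\bK}(b)=\{g\bK\in\breve G/\bK;\
g^{-1}b\s(g)\in\bK\dot t^\lambda\bK\}
\]
is nonempty of dimension $D_\lambda(b)$.
\end{theorem}

The second is \cite[Corollary 10.4]{He14}, in the generality of
\cite[Theorem 2.30]{He16}.

\begin{theorem}\label{virtual}
For all $w\in\tW$ and $b\in\breve G$ we have $\dim X_w(b)\le d_w(b)$.
\end{theorem}

The third is part of the Deligne-Lusztig reduction
\cite[Corollary 2.5.3]{GH}, \cite[Proposition 4.2]{He14}. We set
$\dim\emptyset=-\infty$.

\begin{proposition}\label{DL}
If $w\in\tW$ and $s\in\tilde\BS$ satisfy $\ell(sw\s(s))=\ell(w)+2$, then
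$\dim X_{sw\s(s)}(b)\ge\dim X_w(b)+1$.
\end{proposition}

\section{A bound on the virtual dimension}\label{sec:upper}

No regularity is assumed in this section.

\begin{proposition}\label{upper}
For every dominant $\mu$ and every $b\in\breve G$,
\[
d_{\Adm(\mu)}(b)\le D_\mu(b)+\tfrac12\bigl(\ell(w_0)-\ell_R(\CO)\bigr).
\]
\end{proposition}

\begin{proof}
Let $w=xt^\lambda y\in\Adm(\mu)$ be written as above. Put
$\eta=\eta_\s(w)$ and $k=\<\mu,2\rho\>-\ell(w)$. By the chain property, $w$
is the product of a translation $t^{u(\mu)}$ and $k$ reflections of $W_a$.
Projecting to $W_0$ gives $\ell_R(xy)\le k$.

Put $g=\s^{-1}(y)$, so that $g^{-1}\eta\,\s(g)=xy$. Then $\CO$ contains
\[
g^{-1}w_0\s(g)=g^{-1}(w_0\eta^{-1})g\cdot xy.
\]
Therefore
\[
\ell_R(\CO)\le\ell(w_0\eta^{-1})+k
=\ell(w_0)-\ell(\eta)+\<\mu,2\rho\>-\ell(w).
\]
So $\ell(w)+\ell(\eta)\le\<\mu,2\rho\>+\ell(w_0)-\ell_R(\CO)$, which is the
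required bound on $d_w(b)$.
\end{proof}

\section{Alternating words and reflection lengths}\label{sec:cox}

\subsection{Statement}
In this section $(W_0,\BS)$ may be any finite Coxeter system, and $\s$ any
automorphism of $W_0$ preserving $\BS$. Then $\s'=\Ad(w_0)\circ\s$ also
preserves $\BS$. For a permutation $\pi$ of $\BS$ and a $\pi$-stable subset
$A$, let $o(\pi,A)$ be the number of $\pi$-orbits of odd cardinality in
$A$. Put $o(\pi)=o(\pi,\BS)$.

\begin{theorem}\label{cox}
There is an element $x\in W_0$ such that $x\le\s(x)w_0$ and
\[
\ell(w_0)-2\ell(x)\le\frac{o(\s)+o(\s')}{2}\le\ell_R(\CO).
\]
\end{theorem}

For a set $U$ of commuting simple reflections, let $c(U)$ be their product.
We use the following classical fact, which goes back to Steinberg
\cite{St}; see \cite[Ch.~V, \S6, Exercise 2]{Bo}.

\smallskip

$(*)$ \emph{Let $W_0$ be irreducible with Coxeter number $h$, and let
$\BS=\BS_0\sqcup\BS_1$, where each part consists of commuting reflections.
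Then each of the two alternating products of $c(\BS_0)$ and $c(\BS_1)$ with
$h$ factors is a reduced expression of $w_0$.}

\smallskip

In rank one, $h=2$ and one of the parts is empty.

\subsection{The second inequality}
Let $V$ be the geometric representation of $W_0$. Let $\s$ and $\s'$ act on
$V$ by permuting the basis of simple roots. As operators,
$\s u\s^{-1}=\s(u)$ for $u\in W_0$, and $w_0\s=-\s'$. Consider the class
function
\[
\phi(g)=\dim\ker(g-1)-\dim\ker(g+1)
\]
on $GL(V)$. A cyclic permutation matrix has the eigenvalue $1$ once. It has
the eigenvalue $-1$ once if its size is even, and not at all otherwise. So
$\phi(\s)=o(\s)$ and $\phi(-\s')=-o(\s')$.

Let $z\in\CO$. The operator $z\s$ is conjugate to $w_0\s$, so
$\phi(z\s)=-o(\s')$. The difference $z\s-\s=(z-1)\s$ has rank at most
$\ell_R(z)$. Hence replacing $\s$ by $z\s$ changes each of the two
dimensions in $\phi$ by at most $\ell_R(z)$, and
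\[
o(\s)+o(\s')=\phi(\s)-\phi(z\s)\le2\ell_R(z).
\]

\subsection{Coloring the Coxeter graph}
Both sides of the first inequality are additive over $\s$-stable direct
factors. So we may assume that the components of the Coxeter graph are
$C,\s(C),\dots,\s^{l-1}(C)$, with $\s^l(C)=C$. If $l$ is even, take for $x$
the product of the longest elements of the components $\s^j(C)$ with $j$
even, as in \cite[\S5.4]{HY}. Then $\s(x)w_0=x$ and $\ell(w_0)-2\ell(x)=0$.

Now let $l$ be odd. The tree $C$ has exactly two colorings $C\to\BZ/2$ in
which neighbors have different colors, say $f$ and $f+1$. Thus
$f\circ\s^l=f+e$ for some $e\in\{0,1\}$. Extend $f$ to $\BS$ by
$f(\s^j(s))=f(s)+je$ for $s\in C$ and $0\le j<l$. Since $l$ is odd, we have
$f\circ\s=f+e$ on all of $\BS$.

For $i\in\BZ$ put $\BS_i=f^{-1}(i\bmod2)$ and $c_i=c(\BS_i)$. All the
components have the same Coxeter number $h\ge2$. By $(*)$,
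\begin{equation}\label{eq:w0}
w_0=c_{i+1}c_{i+2}\cdots c_{i+h}
\end{equation}
is a reduced expression for every $i$. In particular
$c_iw_0=c_{i+1}\cdots c_{i+h-1}=w_0c_{i+h}$, so $w_0\BS_iw_0=\BS_{i+h}$.
Let $e'\in\{0,1\}$ be congruent to $e+h$ modulo $2$. Then
\[
\s(\BS_i)=\BS_{i+e},\qquad \s'(\BS_i)=\BS_{i+e'},\qquad
h=2m+(1-e)+(1-e')
\]
for some integer $m\ge0$.

\subsection{Construction of $x$}
Fix $i\in\{0,1\}$ and set
\[
y=c_{i+1}\cdots c_{i+m},\qquad
A=\begin{cases}\BS_i,&e=0,\\ \emptyset,&e=1,\end{cases}\qquad
B=\begin{cases}\BS_{i+m+1},&e'=0,\\ \emptyset,&e'=1.\end{cases}
\]
Then $A$ is $\s$-stable and $B$ is $\s'$-stable. We have
$\s(y)^{-1}=c_{i+m+e}\cdots c_{i+1+e}$. So $\s(y)^{-1}c(A)\,y\,c(B)$ is an
alternating product of $c_0$ and $c_1$ with $m+(1-e)+m+(1-e')=h$ factors.
By \eqref{eq:w0},
\begin{equation}\label{eq:half}
\s(y)w_0=c(A)\,y\,c(B),
\end{equation}
and the expression on the right is reduced.

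In each $\s$-orbit in $A$, say of cardinality $n$, pick an element $s$ and
take the elements $\s^{2j}(s)$ with $0\le j<\lfloor n/2\rfloor$. Let $U$ be
the set of all elements taken. Define $U'\subset B$ in the same way, using
$\s'$. Then
\begin{align*}
U&\subset A\setminus\s(U), & |A|-2|U|&=o(\s,A),\\
U'&\subset B\setminus\s'(U'), & |B|-2|U'|&=o(\s',B).
\end{align*}
Define
\[
x=c(U)\,y\,c(U').
\]
By \eqref{eq:half},
\[
\s(x)w_0=c(\s(U))\cdot\s(y)w_0\cdot c(\s'(U'))
=c(A\setminus\s(U))\,y\,c(B\setminus\s'(U')).
\]
The expressions for $x$ and for $\s(x)w_0$ are both reduced. Indeed, each
is a segment of the reduced expression \eqref{eq:half} once the commuting
letters of $A$ and of $B$ are suitably ordered. The first is a subword of
the second. Hence $x\le\s(x)w_0$, and
\[
\ell(w_0)-2\ell(x)=\ell(\s(x)w_0)-\ell(x)=o(\s,A)+o(\s',B).
\]

It remains to choose $i$. The two values of $o(\s,A)$ for $i=0,1$ add up to
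$o(\s)$. For $e=0$ this holds because $A$ runs over the two color classes.
For $e=1$ it holds because $\s$ exchanges the colors and so has no odd
orbit. Likewise the two values of $o(\s',B)$ add up to $o(\s')$. So one of
the two choices gives
$\ell(w_0)-2\ell(x)\le\frac12(o(\s)+o(\s'))$. This proves Theorem
\ref{cox}. \qed

\begin{remark}
(1) Let $\s=\mathrm{id}$. In type $E_8$ we have $h=30$ and
$x=(c_1c_0)^7$, of length $56$. In type $E_6$ we have $h=12$ and
$x=c_1c_0c_1c_0c_1s$, of length $16$, where $s\in\BS_0$ is not fixed by
$\Ad(w_0)$.

(2) If $x\le\s(x)w_0$, then by the chain property
$xw_0\s(x)^{-1}\in\CO$ is a product of $\ell(w_0)-2\ell(x)$ reflections, as
noted in \cite[\S5.2]{HY}. So both inequalities in Theorem \ref{cox} are
equalities. This recovers the value of $\max\{\ell(x);x\le\s(x)w_0\}$ found
in \cite[Theorem 5.1]{HY}, and gives the closed formula
$\ell_R(\CO)=\frac12(o(\s)+o(\s'))$.
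\end{remark}

\section{Reduction to the affine Grassmannian}\label{sec:lower}

\subsection{Adjoining $t^{\rho^\vee}$}\label{sec:tau}
We want to conjugate by $t^{\rho^\vee}$, which need not lie in $\tW$. So we
compute in the larger group
\[
\tW'=\Lambda'\rtimes W_0,\qquad
\Lambda'=(\Lambda\oplus P^\vee)/\{(q,-q);q\in Q^\vee\}.
\]
The action of $\s$, the action on the apartment, the length function and
the formula \eqref{eq:length} all extend to $\tW'$. We have
$\tW'=W_a\rtimes\Omega'$, where the group $\Omega'\cong\Lambda'/Q^\vee$ of
elements of length zero is abelian. In particular $\tW$ is normal in
$\tW'$.

Let $\tau$ be the element of length zero in $W_at^{\rho^\vee}$. It is fixed
by $\s$, because $\rho^\vee$ is. So $\tau$ carries our special vertex to a
$\s$-stable special vertex of the base alcove. Let $\bK\supset\bI$ be the
parahoric subgroup of that vertex. Its Weyl group is
$W_K=\tau W_0\tau^{-1}$, with longest element $w_K=\tau w_0\tau^{-1}$.

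For $\lambda\in\Lambda$, the element $\tau t^\lambda\tau^{-1}$ is the
translation by a $W_0$-conjugate of $\lambda$. Since $W_K$ maps onto $W_0$,
it is $W_K$-conjugate to $t^\lambda$. Thus
\begin{equation}\label{eq:coset}
\tau\,W_0t^\lambda W_0\,\tau^{-1}=W_Kt^\lambda W_K.
\end{equation}

\subsection{The lower bound}

\begin{proposition}\label{lower}
Let $\mu$ and $b$ be as in Theorem \ref{main}. Let $x\in W_0$ be arbitrary,
and put $w=xt^\mu w_0\s(x)^{-1}$. Then
$\dim X_w(b)\ge D_\mu(b)+\ell(x)$.
\end{proposition}

\begin{proof}
Put $\lambda=\mu-2\rho^\vee\in\Lambda$. The hypotheses say exactly that
$\lambda$ is dominant and regular, that $\kappa(b)=\kappa(\lambda)$, and
that $\nu_b\le\lambda^\diamond$. Set
\[
z=xt^{\rho^\vee}w_0\tau^{-1}\in W_a,\qquad
w'=\tau w_0t^\lambda\tau^{-1}\in\tW.
\]
Since $w_0(\rho^\vee)=-\rho^\vee$, we have
\[
zw'\s(z)^{-1}=xt^{\rho^\vee}t^\lambda w_0t^{-\rho^\vee}\s(x)^{-1}=w.
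\]
By \eqref{eq:length},
\begin{align*}
\ell(z)&=\ell(x)+\<\rho^\vee,2\rho\>-\ell(w_0),\\
\ell(w')&=\ell(w_0)+\<\lambda,2\rho\>,\\
\ell(w)&=2\ell(x)+\<\mu,2\rho\>-\ell(w_0)=\ell(w')+2\ell(z).
\end{align*}
So if we pass from $w'$ to $w$ by $\s$-conjugating along a reduced
expression of $z$, the length rises by $2$ at every step. By Proposition
\ref{DL},
\[\tag{a}
\dim X_w(b)\ge\dim X_{w'}(b)+\ell(z).
\]

Next we show that
\[\tag{b}
\dim X_{w'}(b)=D_\lambda(b)+\ell(w_0).
\]
This is known \cite[\S10]{He14}, and for regular $\lambda$ the argument is
short. Put $v=\tau t^\lambda w_0\tau^{-1}$. Then $w'=w_Kvw_K$, and the
lengths add by \eqref{eq:length}. Hence
\[
(\bI\dot w_K\bI)\,\dot v\,(\bI\dot w_K\bI)=\bI\dot w'\bI.
\]
By \eqref{eq:coset}, both $v$ and $w'$ lie in $W_Kt^\lambda W_K$. In
particular $X_{w'}(b)$ projects to $X^{\bK}_\lambda(b)$. Let
$g\bK\in X^{\bK}_\lambda(b)$, and write $g^{-1}b\s(g)=k_1\dot vk_2$ with
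$k_1,k_2\in\bK$. The flag variety $\bK/\bI$ is irreducible of dimension
$\ell(w_0)$. Each of the conditions
\[
k^{-1}k_1\in\bI\dot w_K\bI,\qquad k_2\s(k)\in\bI\dot w_K\bI
\]
defines a nonempty open set of points $k\bI$ in it. When both hold, we have
$gk\bI\in X_{w'}(b)$. So the projection $X_{w'}(b)\to X^{\bK}_\lambda(b)$
is surjective, and all its fibers have dimension $\ell(w_0)$. Now (b)
follows from Theorem \ref{grass}.

Combining (a) and (b), we get
\[
\dim X_w(b)\ge D_\lambda(b)+\<2\rho^\vee,\rho\>+\ell(x)
=D_\mu(b)+\ell(x).\qedhere
\]
\end{proof}

\section{The main result}

\begin{proof}[Proof of Theorem \ref{main}]
Take $x$ as in Theorem \ref{cox}. Put $u=\s(x)w_0$ and
$w=xt^\mu u^{-1}$. By \eqref{eq:length}, the lengths add in both products
\[
w=x\cdot t^\mu u^{-1},\qquad t^{u(\mu)}=u\cdot t^\mu u^{-1}.
\]
Since $x\le u$, the subword property gives $w\le t^{u(\mu)}$. Thus
$w\in\Adm(\mu)$, and
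\begin{align*}
D_\mu(b)+\tfrac12\bigl(\ell(w_0)-\ell_R(\CO)\bigr)
&\le D_\mu(b)+\ell(x)&&\text{(Theorem \ref{cox})}\\
&\le\dim X_w(b)&&\text{(Proposition \ref{lower})}\\
&\le\dim X(\mu,b)\\
&\le d_{\Adm(\mu)}(b)&&\text{(Theorem \ref{virtual})}.
\end{align*}
By Proposition \ref{upper}, the last term is at most the first. So all the
terms are equal.
\end{proof}

\begin{thebibliography}{GHKR}

\bibitem[BB]{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter
groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem[Bo]{Bo} N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters
4--6}, Springer, 2002.

\bibitem[Ga]{Ga} Q.~Gashi, \emph{On a conjecture of Kottwitz and Rapoport},
Ann. Sci. \'Ecole Norm. Sup. 43 (2010), 1017--1038.

\bibitem[GHKR]{GHKR} U.~G\"ortz, T.~Haines, R.~Kottwitz and D.~Reuman,
\emph{Dimensions of some affine Deligne-Lusztig varieties}, Ann. Sci.
\'Ecole Norm. Sup. 39 (2006), 467--511.

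\bibitem[GH]{GH} U.~G\"ortz and X.~He, \emph{Dimensions of affine
Deligne-Lusztig varieties in affine flag varieties}, Doc. Math. 15 (2010),
1009--1028.

\bibitem[Ha]{Ha} P.~Hamacher, \emph{The dimension of affine Deligne-Lusztig
varieties in the affine Grassmannian}, Int. Math. Res. Not. (2015),
12804--12839.

\bibitem[He14]{He14} X.~He, \emph{Geometric and homological properties of
affine Deligne-Lusztig varieties}, Ann. of Math. 179 (2014), 367--404.

\bibitem[He16]{He16} X.~He, \emph{Hecke algebras and $p$-adic groups},
Current Developments in Mathematics 2015, Int. Press, 2016, 73--135.

\bibitem[He21]{He21} X.~He, \emph{Cordial elements and dimensions of affine
Deligne-Lusztig varieties}, Forum Math. Pi 9 (2021); arXiv:2001.03325.

\bibitem[HY]{HY} X.~He and Q.~Yu, \emph{Dimension formula for the affine
Deligne-Lusztig variety $X(\mu,b)$}, Math. Ann. 379 (2021), 1747--1765;
arXiv:2005.09799. Numbering refers to the arXiv text.

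\bibitem[MV]{MV} E.~Mili\'cevi\'c and E.~Viehmann, \emph{Generic Newton
points and the Newton poset in Iwahori double cosets}, Forum Math. Sigma 8
(2020); arXiv:1902.02415.

\bibitem[Ra]{Ra} M.~Rapoport, \emph{A guide to the reduction modulo $p$ of
Shimura varieties}, Ast\'erisque 298 (2005), 271--318.

\bibitem[Sa1]{Sa1} A.~Sadhukhan, \emph{Affine Deligne-Lusztig varieties and
quantum Bruhat graph}, arXiv:2110.02172.

\bibitem[Sa2]{Sa2} A.~Sadhukhan, \emph{A dimension formula of closed affine
Deligne-Lusztig varieties of parahoric level}, arXiv:2406.17765.

\bibitem[St]{St} R.~Steinberg, \emph{Finite reflection groups}, Trans.
Amer. Math. Soc. 91 (1959), 493--504.

\bibitem[Vi]{Vi} E.~Viehmann, \emph{The dimension of some affine
Deligne-Lusztig varieties}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006),
513--526.

\bibitem[Zhu]{Zhu} X.~Zhu, \emph{Affine Grassmannians and the geometric
Satake in mixed characteristic}, Ann. of Math. 185 (2017), 403--492.

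\end{thebibliography}

\end{document}
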